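\documentclass[aps]{revtex4}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{Exact Traversal Times and the Effect of Shortcut Inhomogeneity\\ on Scale-Free/Regular-Lattice Hybrid Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically random walks on a ring of $N$ sites carrying random shortcuts with a prescribed degree distribution, with hopping rate $F$ along the ring and $f$ across shortcuts. For every distribution of finite mean, we prove that the mean traversal time grows as $\theta N$ and we identify $\theta$. Our main result concerns fast shortcuts: if two degree distributions have the same mean and ordered generating functions, their traversal times are ordered in the same way. This gives a proof, under an explicit criterion, of the numerical observation that inhomogeneous shortcuts slow the walk. The observation can reverse when nearly every site carries shortcuts. For arbitrary rates, we prove a lower bound that is attained exactly by shortcuts of constant degree, and we show that the effective medium theory of small-world networks always underestimates $\theta$. For minimum degree at least two, the universal fast-shortcut curve is found in closed form. For minimum degree at least three, we show that its crossover is caused by saturation of the ring rather than by percolation.
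\end{abstract}

\maketitle

\section{Introduction}

Many technological, biological and social networks combine short paths with broad, often scale-free (SF), degree distributions \cite{alb02}. A natural question is how such distributions affect transport. A simple setting for it is a regular lattice (RL) with added random shortcuts, of which the small-world network (SWN) is the best known example \cite{wat98}.

Parris and Kenkre \cite{par05} gave the shortcuts of a SWN their own hopping rate $f$, different from the lattice rate $F$, and studied the \emph{traversal time}, the mean time needed to reach the opposite side of a ring. Candia, Parris and Kenkre \cite{can07} simulated the same walk on hybrid SF/RL networks and made three observations. Traversal times collapse onto one curve when $f/F\gg1$. The collapse ends in a crossover, which they related to percolation of the shortcuts. Finally, at a fixed number of fast shortcuts, a more inhomogeneous degree distribution gives a longer traversal time.

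The analytical work on these networks has been approximate. It includes effective medium theories \cite{mon99,par05,par08} and scaling results for small-world resistor networks \cite{kor06}. Related methods have been applied to walks and resistances on sparse random graphs \cite{deb15,aka21}. Rigorous results on other questions show that the effect of inhomogeneity is not obvious. Greater degree variability can either shrink or enlarge the giant component \cite{les17}, and the graphs of least average resistance need not be nearly regular \cite{joh22}. In the hybrid network two effects compete: concentrating the shortcuts leaves more sites poorly connected, but it also makes a typical shortcut lead to a better connected site.

The aim of this work is to determine the traversal time for large $N$ and to decide this competition. We obtain the exact limit for all rates and all degree distributions of finite mean (Theorem~\ref{limit}). We then prove that, for fast shortcuts, the traversal time increases with inhomogeneity as measured by the degree generating function (Theorem~\ref{order}). For all rates, we prove a sharp lower bound in terms of the mean degree alone (Theorem~\ref{best}). We know of no earlier proof of these statements.

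Section II defines the networks and reduces the walk to a problem on a tree. Section III contains the results, their proofs and a comparison with the earlier observations. Section IV gives concluding remarks.

\section{Model and Approach}

Start from a ring of $N$ sites, with $N$ even, and a list of $N$ shortcut degrees with even sum. As in Ref.~\cite{can07}, the entries of the list are placed on the ring in uniformly random order. A site of degree $k$ receives $k$ link ends, and all link ends are paired uniformly at random. Loops and multiple links are kept. We assume that, as $N\to\infty$, the fraction of entries equal to $k$ tends to $p_k$ and their mean tends to
\[
\bar k=\sum_k kp_k\in(0,\infty).
\]
This covers SF distributions with exponent $\gamma>2$, and those with any exponent and a fixed cutoff. The Poisson distribution gives the configuration-model form of the Newman--Watts network, which we call the SWN. We write
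\[
q=1-p_0,\qquad G(x)=\sum_kp_kx^k
\]
for the fraction of sites with shortcuts and for the generating function. The excess degree $k^*$ has distribution $P(k^*=j)=(j+1)p_{j+1}/\bar k$.

The walker crosses each ring bond at rate $F$ and each shortcut at rate $f$. Its generator is $-L$, where
\[
\langle g,Lg\rangle=F\sum_{\rm ring\ bonds}(g_x-g_y)^2+f\sum_{\rm shortcuts}(g_x-g_y)^2 .
\]
The mean access time from $x$ to $y$ vanishes at $x=y$ and solves $L\tau_{\cdot\to y}=1-N\delta_y$. In terms of the pseudoinverse $L^+$ it is therefore
\begin{equation}
\tau_{x\to y}=N\,(L^+_{yy}-L^+_{xy}). \label{access}
\end{equation}
The traversal time $\tau$ is the average of $\tau_{x\to x+N/2}$ over $x$ and over the networks.

Near a typical site the network looks like the following tree. The root lies on an infinite line whose sites have independent degrees with distribution $p$. Each shortcut leads to a new such line, on which the entry site has $k^*$ further shortcuts. Regard the rates as conductances, and join every site to ground by a conductance $z\ge0$. The conductance of a rooted tree is the infimum of $z\|g\|^2+\langle g,Lg\rangle$ over finitely supported $g$ equal to one at the root.

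Let $Y$ and $X$ be the conductances seen through a ring bond and through a shortcut, and let $C_k$ be the conductance of the whole tree when the root has degree $k$. With $a\oplus b=ab/(a+b)$, the series and parallel laws give recursions of the usual cavity type \cite{abo73}:
\begin{equation}
\begin{aligned}
Y&=F\oplus W, & W&=z+Y_1+\textstyle\sum_{i\le k}X_i,\\
X&=f\oplus V, & V&=z+Y_1+Y_2+\textstyle\sum_{i\le k^*}X_i,\\
&& C_k&=z+Y_1+Y_2+\textstyle\sum_{i\le k}X_i .
\end{aligned}\label{rec}
\end{equation}
The terms in each sum are independent, and in $W$ the degree $k$ has distribution $p$. We write $C$ for $C_k$ with $k$ drawn from $p$, and set
\begin{equation}
\theta_k(z)=\E[1/C_k],\qquad \theta(z)=\sum_kp_k\theta_k(z),\qquad \theta_k=\theta_k(0),\qquad\theta=\theta(0).
\end{equation}

Each of these conductances $U$ is an infimum of nondecreasing affine functions of $z$. It is thus concave, nondecreasing and continuous at $z=0$, and $0\le zU'\le U-U(0)$. Primes on conductances denote $z$-derivatives. For $z>0$, $1/U$ is a diagonal resolvent element, up to an added constant, so $U$ is analytic. By Vitali's theorem the same holds for the finite limits of conductances taken below. We shall often use the fact that, when concave or convex functions converge to a differentiable function, their derivatives converge too.

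We also need the bound
\begin{equation}
\E[1/Y]\le \frac{2}{qF}+\frac1{2f}. \label{invY}
\end{equation}
To obtain it, send a unit current along the line to the first site with a shortcut. There let half continue along the line, let half cross a shortcut and continue along the new line, and repeat. The mean energy is $\sum_{n\ge0}2^{-n}[1/(qF)+1/(4f)]$, so Thomson's principle \cite{lyo16} gives (\ref{invY}).

Two lemmas connect the tree with the finite network. The first treats $z>0$.

\begin{lemma}\label{local}
Fix $z>0$ and $f<\infty$. The laws of the tree conductances are continuous in $p$ under pointwise convergence with convergence of the mean. In the finite network, take a fixed number of independently placed sites, or a site and its antipode. The restriction of $(z+L)^{-1}$ to these sites converges in law to a diagonal matrix whose entries are the reciprocal conductances of independent trees.
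\end{lemma}

\begin{proof}
Truncate the tree at depth $r$ by either grounding or cutting the outgoing bonds. This gives upper and lower bounds on all conductances. For $W_+\ge W_-\ge z$,
\begin{equation}
\frac{c\oplus W_+-c\oplus W_-}{c\oplus W_+}=\frac{c}{c+W_-}\,\frac{W_+-W_-}{W_+}. \label{contract}
\end{equation}
The relative gap of a sum is at most the largest relative gap of its terms. Hence the relative gap at the root is at most $[c/(c+z)]^r$, with $c=\max(F,f)$, whatever the degrees. Continuity in $p$ follows, since the law of the first $r$ levels is continuous.

Exploring the network to a fixed depth samples a tight number of list entries and link ends without replacement. With probability tending to one it yields disjoint trees, whose joint law tends to that of independent copies of the tree above. This is the standard local limit of the configuration model \cite{hof24}. Grounding or cutting the bonds leaving these neighborhoods bounds the quadratic form of $(z+L)^{-1}$ on the chosen sites from below and above. Both bounds are diagonal, and they merge as $r\to\infty$.
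\end{proof}

The second lemma controls the slow modes, which is what allows us to set $z=0$. Let $\Delta_z$ be the positive semidefinite matrix equal to $L^+-(z+L)^{-1}$ on vectors of zero sum and to zero on constants.

\begin{lemma}\label{slow}
For each $f_0>0$ there is a constant $K=K(p,F,f_0)$ such that $\limsup_N N^{-1}\E\Tr\Delta_z\le Kz$ for all $z>0$ and $f\ge f_0$.
\end{lemma}

\begin{proof}
We have $\Tr\Delta_z=\sum_{\lambda>0}[1/\lambda-1/(\lambda+z)]$, summed over the eigenvalues of $L$. Deleting shortcuts lowers the eigenvalues and so increases this sum. For the bare ring it is $O(N^2)$, so events of probability $O(N^{-2})$ may be ignored. It suffices to show $\E\sum_{\lambda>0}\lambda^{-2}=O(N)$ outside such events, after some shortcuts have been deleted.

First we extract disjoint shortcuts. Reveal the pairing before placing the list on the ring. At each step, take a link end of an entry that no revealed pair has touched. During the first $qN/8$ steps, at least $qN/4$ untouched entries of positive degree remain. The partner end then belongs to another untouched entry with probability at least $q/(10\bar k)$. Except with exponentially small probability, we obtain $\lfloor cN\rfloor$ disjoint shortcuts, for some $c>0$. Delete all others, and call the $n=2\lfloor cN\rfloor$ endpoints \emph{marked}. They form a uniform subset of the ring and carry an independent uniform perfect matching.

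Next, join consecutive marked sites by single edges. This gives a cycle with a random matching, as studied in Ref.~\cite{bol88}, and we need its expansion. Suppose a set of $s\le n/2$ vertices has at most $\epsilon s$ boundary edges. Then $s\ge2/\epsilon$, since the cycle contributes two. There are at most $2(en/\epsilon s)^{\epsilon s}$ sets with so few boundary edges on the cycle, and at most $(e/\epsilon)^{\epsilon s}$ choices of the vertices matched outside the set. The other vertices are matched among themselves with probability at most $(s/n)^{(1-\epsilon)s/2}$. For a small fixed $\epsilon\le1/4$, the probability that such a set exists is at most
\[
\sum_{2/\epsilon\le s\le n/2}2\left[(e/\epsilon)^{2\epsilon}(s/n)^{(1-3\epsilon)/2}\right]^s\le\sum_{8\le s\le n/2}2(s/n)^{s/4}=O(n^{-2}).
\]
Otherwise Cheeger's inequality \cite{moh89} shows that the Laplacian of this cubic graph has spectral gap at least $\epsilon^2/6$.

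Finally, let $\ell_i$ be the lengths of the arcs between consecutive marked sites, and fix an integer $b\ge1$. Consider the functions $g$ that sum to zero over the marked sites and vanish on every closed arc longer than $b$. Let $\mathcal E_r$ and $\mathcal E_m$ be the sums of $(g_x-g_y)^2$ over the ring bonds and over the matching. The Cauchy--Schwarz inequality along the short arcs gives
\[
\|g\|^2\le2b\sum_{x\ \rm marked}g_x^2+2b^2\mathcal E_r,\qquad
\sum_{x\ \rm marked}g_x^2\le\frac6{\epsilon^2}(b\,\mathcal E_r+\mathcal E_m).
\]
Thus $\|g\|^2\le K_1b^2\langle g,Lg\rangle$, with $K_1$ depending only on $\min(F,f_0)$. By the min-max principle, at most $\sum_{\ell_i>b}(\ell_i+1)$ positive eigenvalues lie below $1/(K_1b^2)$. A bond in an arc longer than $b$ has $\lfloor b/2\rfloor$ consecutive unmarked sites on one side, so this count has mean at most $4N(1-n/N)^{\lfloor b/2\rfloor}$. Multiplying by $K_1^2(b+1)^4$ and summing over $b$ bounds the contribution of the eigenvalues below $1/K_1$ by $O(N)$. The others contribute at most $K_1^2N$.
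\end{proof}

\section{Results and Discussion}

We begin with the dependence on network size. The linear growth seen in Ref.~\cite{can07} holds for every admissible degree distribution, and its coefficient is given by the tree.

\begin{theorem}\label{limit}
For all $0<F,f<\infty$, we have $\tau/N\to\theta<\infty$. If $p_i,p_k>0$, the mean access time from sites of degree $i$ to sites of degree $k$, divided by $N$, tends to $\theta_k$. Moreover $0\le\theta-\theta(z)\le Kz$, uniformly in $f\ge f_0$.
\end{theorem}

\begin{proof}
Put $R=(z+L)^{-1}$. The constant mode cancels in the difference (\ref{access}), so
\[
\tau_{x\to y}/N=R_{yy}-R_{xy}+(\Delta_z)_{yy}-(\Delta_z)_{xy}.
\]
The entries of $R$ are bounded by $1/z$. By Lemma~\ref{local}, the average of $R_{yy}-R_{xy}$ tends to $\theta(z)$ or $\theta_k(z)$, as appropriate. Positivity gives $2|(\Delta_z)_{xy}|\le(\Delta_z)_{xx}+(\Delta_z)_{yy}$. By Lemma~\ref{slow}, the average of the last two terms is therefore $O(z)$ in the limit. For $0<z_1<z$, the same lemmas applied to the trace give $\theta(z_1)-\theta(z)\le Kz$. Let $z_1\to0$ and then $z\to0$, using monotone convergence.
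\end{proof}

Let us now turn to fast shortcuts. Since $\theta$ decreases with $f$, it has a limit $\theta^\infty$ as $f\to\infty$, so the curves of $\tau/N$ collapse at every density. The uniform bound in Theorem~\ref{limit} lets us compute $\theta^\infty$ by taking $f\to\infty$ first and $z\to0$ afterwards.

For $z>0$, the limit $f\to\infty$ replaces $X=f\oplus V$ by $X=V$ in (\ref{rec}). Let $S$ be the number of sites in the shortcut cluster of the root. Unfolding the recursion over the cluster gives
\begin{equation}
Y=F\oplus W,\qquad W=Sz+\sum_{i=1}^{2S-1}Y_i,\qquad C=\sum_{i=1}^SZ_i,\qquad Z=z+Y_1+Y_2. \label{fast}
\end{equation}
Here the $Z_i$ are independent copies of $Z$, the summands are independent of $S$, and $W=C=\infty$ when $S=\infty$. At $f=\infty$, the values at $z=0$ always mean limits as $z\to0$.

If the minimum shortcut degree $k_0$ among sites with shortcuts is at least two, every such site lies in an infinite cluster and is grounded. Any other site is at distances $i$ and $j$ from the nearest grounded sites with probability $q^2(1-q)^{i+j-1}$, and then has resistance $ij/[F(i+j)]$. Summing over $i+j=\ell$ gives the universal curve
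\begin{equation}
\theta^\infty=\frac{q^2}{6F}\sum_{\ell\ge2}(\ell^2-1)(1-q)^{\ell-1}=\frac{(1-q)(2+q)}{6qF}\qquad(p_1=0). \label{curve}
\end{equation}
It depends on the degree distribution only through $q$. At fixed $\bar k$, $\gamma$ and cutoff, raising $k_0$ lowers $q$ and hence raises $\theta^\infty$. This agrees with the trend in Fig.~4 of Ref.~\cite{can07}.

For $k_0\ge3$, as in most of those simulations, we can also locate the crossover:
\begin{equation}
\max\left\{\theta^\infty,\ \frac{q}{2F+f\bar k/q}\right\}\le\theta\le\theta^\infty+\frac{2}{3f}. \label{cross}
\end{equation}
The second lower bound follows from $C_k\le2F+kf$ and Jensen's inequality. For the upper bound, note that each infinite cluster contains a 3-regular tree, of resistance $2/(3f)$. Take the current flow of the $f=\infty$ problem and continue it to infinity inside the one or two clusters that it reaches. This adds at most $2/(3f)$ to its energy.

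For $f\gg F$, (\ref{curve}) and (\ref{cross}) show that $\theta$ follows the universal curve while $1-q\gg F/f$, and lies far above it once $1-q\ll F/(f\bar k)$. The Molloy--Reed criterion \cite{mol95}, $\sum_kk(k-2)p_k>0$, holds here at \emph{every} density. The crossover therefore marks the disappearance of sites without shortcuts, and is not a percolation threshold.

We now come to the main result, which compares different networks with the same number of shortcuts.

\begin{theorem}\label{order}
Let $p$ and $\tilde p$ have the same mean, and suppose that $G(x)\le\tilde G(x)$ for $0\le x\le1$. Then
\[
\theta^\infty(p)\le\theta^\infty(\tilde p).
\]
If $p\ne\tilde p$, the inequality is strict unless $p_1=\tilde p_1=0$ and $p_0=\tilde p_0$. A strict inequality also holds for $\theta$ at all sufficiently large finite $f/F$.
\end{theorem}

The proof has two parts. We first express the change in $\theta(z)$ through a response $h_k$ attached to each degree. We then show that $h_k$ is a positive mixture of the sequences $x^k$, $0\le x\le 1$. Changing a degree list one step at a time is a familiar device; see, for example, Ref.~\cite{sal16}.

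\begin{lemma}\label{interp}
Let $z>0$, and let $p\ne\tilde p$ have the same mean. Put $h_k(s)=\E[C_k'/C_k]$, computed on the tree with distribution $p^s=(1-s)p+s\tilde p$. Then
\begin{equation}
\theta(z;\tilde p)-\theta(z;p)=\int_0^1ds\sum_k(\tilde p_k-p_k)\,h_k(s). \label{response}
\end{equation}
This also holds at $f=\infty$, with $C_k'/C_k$ read as zero when $C_k=\infty$.
\end{lemma}

\begin{proof}
Let $f<\infty$, and suppose first that $p$ and $\tilde p$ are the frequencies in two lists of equal length $n$ and equal sum. Form a degree list from $B$ copies of the first, with $B$ even, and replace the copies one at a time by the second. Each replacement takes a bounded number of moves. A move hands one link end from a site $u$, of degree $a$, to a site $v$, of degree $b$, keeping the pairing of link ends fixed. The placement and pairing remain uniform.

Let $y$ be the site at the other end of the moved link, and let $L^\circ$ be the Laplacian without that link. Put $r_{uy}=\langle\delta_u-\delta_y,(z+L^\circ)^{-1}(\delta_u-\delta_y)\rangle$. By the rank-one determinant formula, the move changes $\Tr(z+L)^{-1}=\partial_z\log\det(z+L)$ by
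\begin{equation}
\partial_z\log(1+fr_{vy})-\partial_z\log(1+fr_{uy}). \label{move}
\end{equation}
By interlacing, each term lies in $[-1/z,0]$.

Let $B\to\infty$, with the fraction of replaced copies tending to $s$. The exploration in Lemma~\ref{local} applies to $u$, $v$ and $y$ in $L^\circ$, which see independent trees of conductances $C_{a-1}$, $C_b$ and $V$. Thus $1+fr_{uy}$ converges in law to
\[
1+\frac fV+\frac f{C_{a-1}}=\left(1+\frac fV\right)\frac{C_{a-1}+f\oplus V}{C_{a-1}},
\]
and $C_{a-1}+f\oplus V$ has the law of $C_a$. The function $1+fr_{uy}$ is completely monotone in $z$, so its logarithm is convex, and the derivative of its mean logarithm converges. The same holds for $v$. The mean of (\ref{move}) therefore tends to $h_{b+1}-h_b-h_a+h_{a-1}$.

Over one replacement these terms telescope to $n\sum_k(\tilde p_k-p_k)h_k(s)$. Sum over the replacements and divide by $N=nB$. Dominated convergence gives (\ref{response}).

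For general $p$ and $\tilde p$, choose lists of length $n\to\infty$ that approximate them together with their means. Their sums differ by $o(n)$ and can be made equal by increasing one entry. By Lemma~\ref{local}, both $\theta(z)$ and the concave functions $\E\log C_k$ converge. So do the derivatives $h_k\in[0,1/z]$, and (\ref{response}) passes to the limit.

Finally, let $f\to\infty$ with $0<s<1$. If the root cluster is finite, the concave function $\log C_k$ converges to its $f=\infty$ value, and so does its derivative. Suppose the cluster is infinite. The case $k^*\equiv1$ cannot occur, since it would force both $p$ and $\tilde p$ onto $\{0,2\}$, where equal means imply $p=\tilde p$. The cluster thus contains a surviving supercritical Galton--Watson tree, which is almost surely transient \cite{lyo90,lyo16}. By the variational definition, $C_k/f$ decreases to the conductance of the cluster with unit bonds. This limit is positive and independent of $z$, so $C_k'/C_k\to0$. Dominated convergence completes the proof.
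\end{proof}

For a random conductance $U$ and $t>0$, define
\[
m_U(t)=\frac{\E[U'e^{-tU}]}{\E[Ue^{-tU}]}\in[0,1/z],
\]
where the event $U=\infty$ contributes zero. The key fact is that this ratio is monotone in $t$.

\begin{lemma}\label{mono}
At $f=\infty$ and $z>0$, the function $m_Y$ is nondecreasing.
\end{lemma}

\begin{proof}
We use repeatedly an elementary form of total positivity \cite{kar68}. The average of a nondecreasing function of $x$, with weights proportional to $\lambda^xw(x)$ or to $x^\lambda w(x)$, is nondecreasing in $\lambda$. Indeed, its derivative is a covariance of two nondecreasing functions.

If $S=\infty$ almost surely, then $Y=F$ and there is nothing to prove. Otherwise, iterate (\ref{fast}) starting from $Y=F$, for which $m_Y=0$. By (\ref{contract}), the iterates converge to $Y$ for every $z>0$. By concavity their derivatives converge too, and they are bounded by $F/z$. It is therefore enough to show that each of the two steps in (\ref{fast}) preserves monotonicity.

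Consider first the step from $Y$ to $W$. Put
\[
\varphi(t)=\E e^{-tY},\qquad A(t)=-\frac{d}{dt}\log\varphi,\qquad\psi(t)=e^{-tz}\varphi^2 .
\]
The function $A$ is nonincreasing, since $-dA/dt$ is the variance of $Y$ under the weight $e^{-tY}$. Let $\sigma(t)$ be the mean of $S$ under the weight $\psi^S$ on $S<\infty$; it is also nonincreasing. Conditioning on $S$ gives
\begin{equation}
m_W=\frac{\sigma+(2\sigma-1)A\,m_Y}{z\sigma+(2\sigma-1)A}=\frac{\rho+m_Y}{1+z\rho},\qquad\rho=\frac{\sigma}{(2\sigma-1)A}. \label{sum}
\end{equation}
Here $\rho$ is nondecreasing in $t$. The last expression for $m_W$ increases with $m_Y$, and its $\rho$-derivative is $(1-zm_Y)/(1+z\rho)^2\ge0$. Hence $m_W$ is nondecreasing.

For the step from $W$ to the new $Y$, choose units with $F=1$ and put $a=1/(1+W)$. Then $Y=1-a$ and $Y'=a^2W'$, with $a=Y'=0$ when $W=\infty$. Expanding $e^{-tY}=e^{-t}e^{ta}$ gives
\[
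m_Y(t)=\frac{\sum_{j\ge0}\alpha_jt^j/j!}{\sum_{j\ge0}\beta_jt^j/j!},\qquad\alpha_j=\E[W'a^{j+2}],\qquad\beta_j=\E[Ya^j].
\]
It suffices to show that $\alpha_j/\beta_j$ is nondecreasing in $j$. We have $\beta_{j+1}=\E[Wa^{j+2};W<\infty]$ and
\[
a^{j+2}=\frac1{(j+1)!}\int_0^\infty u^{j+1}e^{-u}e^{-uW}du .
\]
Thus $\alpha_j/\beta_{j+1}$ is the average of $m_W(u)$ with weight $u^{j+1}e^{-u}\E[We^{-uW}]$, and is nondecreasing in $j$. The Cauchy--Schwarz inequality gives $\beta_{j+1}^2\le\beta_j\beta_{j+2}$, so $\beta_{j+1}/\beta_j$ is nondecreasing as well. The product of these two ratios is $\alpha_j/\beta_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{order}]
Assume $p\ne\tilde p$. Work at $f=\infty$ and $z>0$, on the tree with distribution $p^s$. Let $m=m_Z$ and $\rho_0=1/(2A)$. As in (\ref{sum}),
\begin{equation}
m=\frac{\rho_0+m_Y}{1+z\rho_0},\qquad
\frac{dm}{dt}\ge\frac{1-zm_Y}{(1+z\rho_0)^2}\,\frac{d\rho_0}{dt}\ge0, \label{mprime}
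\end{equation}
where we used Lemma~\ref{mono}. Since $C_k$ is a sum of an independent number of copies of $Z$, we have $m_{C_k}=m$ for every $k$ for which $C_k$ can be finite. Also $\E e^{-tC_k}=\psi H^k$, where $H(t)=\E e^{-tX}\in[0,1]$. Writing $1/C_k=\int_0^\infty e^{-tC_k}dt$ and integrating by parts gives
\[
h_k=-\int_0^\infty m\,\frac{d}{dt}(\psi H^k)\,dt=m(0^+)H(0^+)^k+\int_0^\infty\psi H^k\,\frac{dm}{dt}\,dt .
\]
With $D=\tilde G-G\ge0$, Lemma~\ref{interp} now yields
\begin{equation}
\theta(z;\tilde p)-\theta(z;p)=\int_0^1ds\left[m(0^+)D(H(0^+))+\int_0^\infty D(H)\,\psi\,\frac{dm}{dt}\,dt\right]\ge0. \label{main}
\end{equation}
Letting $z\to0$ proves the inequality.

To prove strictness, note that $Y(0)>0$ almost surely by (\ref{invY}). Since $zY'\le Y(z)-Y(0)$, we have $zm_Y(t)\to0$ as $z\to0$. Fatou's lemma applied to (\ref{main}) and (\ref{mprime}) gives
\begin{equation}
\theta^\infty(\tilde p)-\theta^\infty(p)\ge\int_0^1ds\int_0^\infty D(H)\,\varphi^2\,\frac{{\rm Var}_t(Y)}{2A^2}\,dt . \label{strict}
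\end{equation}
The integrand is taken at $z=0$, and ${\rm Var}_t$ is the variance under the weight $e^{-tY}$.

Suppose $p_1+\tilde p_1>0$ and $0<s<1$. Then $0<p^s_1<1$, so $S$ takes the value two and some other value with positive probability. By (\ref{fast}), $Y$ cannot be constant, and so ${\rm Var}_t(Y)>0$. Also $X$ is finite with positive probability, so $H$ is strictly decreasing with values in $(0,1)$. The nonzero analytic function $D$ has only isolated zeros there. Hence (\ref{strict}) is positive.

If instead $p_1=\tilde p_1=0$, then $p_0=G(0)\le\tilde G(0)=\tilde p_0$, and the claim follows from (\ref{curve}). The statement for large finite $f/F$ follows from $\theta\to\theta^\infty$.
\end{proof}

Theorem~\ref{order} needs no finite variance and holds on both sides of the percolation threshold. It has the following consequences for fast shortcuts.

First, $x^k$ is convex in $k$. Any spreading of the degree distribution that preserves its mean therefore lengthens the traversal time or leaves it unchanged. For every $\bar k$, an optimal choice is to use only the degrees $\lfloor\bar k\rfloor$ and $\lceil\bar k\rceil$. In particular, when $\bar k<1$ it is strictly best to put at most one shortcut on each site.

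Second, suppose the degrees are Poisson with a nonconstant random mean $\Lambda$, as in hidden-variable models of SF networks. Then $G(x)=\E e^{-\Lambda(1-x)}\ge e^{-\bar k(1-x)}$. Every such network is strictly slower than the SWN with the same $\bar k$.

Third, \emph{any} distribution with
\begin{equation}
q\le\frac{\bar k}{1+\bar k} \label{criterion}
\end{equation}
is strictly slower than the SWN. To see this, put $\mu=\bar k/q$, so that (\ref{criterion}) reads $\mu(1-q)\ge1$. Jensen's inequality gives $G(x)\ge1-q+qx^\mu$. The function $\log(1-q+qx^\mu)+\bar k(1-x)$ vanishes at $x=1$, and its derivative has the sign of $\eta(x)=x^{\mu-1}-qx^\mu-(1-q)$. Now $\eta(1)=0$ and $d\eta/dx=x^{\mu-2}(\mu-1-q\mu x)\ge0$, so $\eta\le0$. Thus $G(x)\ge e^{-\bar k(1-x)}$, and the theorem applies. For the SF components of Ref.~\cite{can07} we have $\mu\ge k_0$, so (\ref{criterion}) holds whenever $q\le1-1/k_0$.

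Some restriction of this kind is necessary. A site of the SWN has no shortcuts with probability $e^{-\bar k}$, and then $C\le2F$. Hence
\begin{equation}
\theta^\infty_{\rm SWN}\ge e^{-\bar k}/(2F). \label{isolated}
\end{equation}
By (\ref{curve}), a network with $p_1=0$ is \emph{faster} than the SWN as soon as $(1-q)(2+q)/(3q)<e^{-\bar k}$. This includes SF networks with $2<\gamma<3$, $k_0\ge2$ and $q$ near one, whose degree variance is infinite. SF hybrids are thus not always slower than SWNs, and the variance is not a valid measure of inhomogeneity for this problem.

The optimality of homogeneous shortcuts extends to all hopping rates. Define
\[
\chi(x)=\tfrac12+x-\sqrt{\tfrac14+x^2},
\]
which increases strictly from $0$ to $1/2$ on $x\ge0$.

\begin{theorem}\label{best}
Let $0<F,f<\infty$, and let $\theta_*$ be the unique positive root of
\begin{equation}
2\chi(F\theta_*)+\bar k\,\chi(f\theta_*)=1. \label{star}
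\end{equation}
Every distribution of mean $\bar k$ has $\theta\ge\theta_*$, with equality if and only if it is concentrated on one degree. For the SWN, $\theta>\theta_{\rm em}$, where $\theta_{\rm em}$ is the unique positive root of
\begin{equation}
2\chi(F\theta_{\rm em})+\frac{\bar kf\theta_{\rm em}}{1+2f\theta_{\rm em}}=1. \label{em}
\end{equation}
\end{theorem}

\begin{proof}
Set $z=0$. Consider a bond of conductance $c$ whose ends see independent, identically distributed conductances $U_1,U_2>0$. Put $T=c\oplus U_1$, $a_i=c/(c+U_i)$ and $\mu_n=\E a_1^n$. Then $T=c(1-a_1)$ and $T+U_2=c(1-a_1a_2)/a_2$. Expanding $1/(1-a_1a_2)$ gives
\[
x:=c\,\E\frac1{T+U_2}=\sum_{n\ge0}\mu_n\mu_{n+1},\qquad
\E\frac{T}{T+U_2}=x-\Sigma,\qquad\Sigma=\sum_{n\ge1}\mu_n^2,
\]
provided $x$ is finite. The Cauchy--Schwarz inequality gives $x^2\le(1+\Sigma)\Sigma$, that is,
\begin{equation}
\E\frac{T}{T+U_2}\le\chi(x). \label{bond}
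\end{equation}
Equality requires $\mu_2=\mu_1^2$, so it holds exactly when $U_1$ is constant.

The currents leaving the root add up to one. By (\ref{rec}) and the definition of $k^*$,
\begin{equation}
1=2\,\E\frac{Y}{Y+W}+\bar k\,\E\frac{X}{X+V}, \label{foster}
\end{equation}
with $Y,W$ independent and $X,V$ independent. This is a local form of Foster's identity \cite{lyo16}. Similarly,
\[
\E\frac1{Y+W}=\theta,\qquad\E\frac1{X+V}=\frac1{\bar k}\sum_kkp_k\theta_k\le\theta .
\]
The last inequality holds because $\theta_k$ is strictly decreasing in $k$, and it is strict unless the degree is constant. Applying (\ref{bond}) to both terms of (\ref{foster}) gives $1\le2\chi(F\theta)+\bar k\chi(f\theta)$, and so $\theta\ge\theta_*$. For constant degree all conductances are constant, and every step is an equality.

For the SWN, $k^*$ has the same law as $k$, so $\E[1/V]=\theta$. Take independent copies $V_1,V_2$ of $V$ and put $\xi=f/V_1+f/V_2$. Symmetry and Jensen's inequality give
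\[
\E\frac X{X+V}=\E\frac{f/V_2}{1+\xi}=\frac12\,\E\frac\xi{1+\xi}\le\frac{f\theta}{1+2f\theta}.
\]
Insert this in (\ref{foster}) and use (\ref{bond}) for the ring bond. That inequality is strict, since $W$ is not constant.
\end{proof}

Equation (\ref{em}) is the large-$N$ form of the effective medium theory of Parris and Kenkre. In Eqs.~(23) and (24) of Ref.~\cite{par05}, set the link probability to $\bar k/N$ and the effective rate to $w/N$. To leading order they become $w=\bar kf/(1+2f\theta)$ and $\theta=(w^2+4Fw)^{-1/2}$. The second relation is equivalent to $w\theta=1-2\chi(F\theta)$, which gives (\ref{em}). That theory is therefore a strict lower bound at every density and every ratio of rates.

As $f\to\infty$, both $\theta_*$ and $\theta_{\rm em}$ tend to $(4-\bar k^2)/(8\bar kF)$ for $\bar k<2$, and to zero for $\bar k\ge2$. By (\ref{isolated}), the true SWN value stays positive. Its apparent vanishing at $\bar k=2$ is a feature of the approximation.

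The assumption that no finite share of the link ends sits on a vanishing fraction of sites matters in Theorem~\ref{best}. A single star joined to every site has two link ends per site and $\tau\le N/f$, whereas $\theta_*\sim(8Ff)^{-1/2}$ at $\bar k=2$ for large $f/F$. A similar competition between stars and regular graphs appears in Ref.~\cite{joh22}.

Finally, let us consider access times as functions of degree. By Theorem~\ref{limit}, at leading order in $N$ they depend only on the degree of the final site. It is here that percolation leaves a sharp trace. Let $\theta_k^\infty$ be the value of $\theta_k$ at $f=\infty$, and let $\nu=\E k^*$, so that the Molloy--Reed criterion reads $\nu>1$. Then
\begin{equation}
\lim_{k\to\infty}k\,\theta_k^\infty=\frac{\max(1-\nu,0)}{2\,\E Y}, \label{hubs}
\end{equation}
with $Y$ taken at $f=\infty$ and $z=0$. Indeed, the cluster at the end of a shortcut has mean size $1/(1-\nu)$ for $\nu<1$, and infinite mean size otherwise. Each of its sites contributes $2\,\E Y$ on average to $X$. The law of large numbers gives $k/C_k\to1/\E X$. This convergence is uniformly integrable, because $k/C_k\le k^{-1}\sum_{i\le k}1/X_i$ and $\E[1/X]\le\E[1/Y]<\infty$. Access times to hubs thus fall as $1/k$ below the percolation threshold, and faster than $1/k$ at and above it.

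\section{Concluding Remarks}

We have determined the large-$N$ traversal and access times of hybrid networks for all hopping rates and all shortcut degree distributions of finite mean. For fast shortcuts, the slowing effect of inhomogeneity observed in Ref.~\cite{can07} holds whenever the degree generating functions are ordered, and it can reverse when they are not. For all rates, constant degree is optimal whenever $\bar k$ is an integer, and the effective medium value for the SWN is a strict lower bound. We have also found the universal curve for $k_0\ge2$ and separated the crossover in the traversal time from percolation, which appears instead in the access times to hubs.

These results take $N\to\infty$ at fixed rates and give no finite-size corrections. We have not proved the ordering of Theorem~\ref{order} at every finite $f/F$. There the recursion involves two kinds of resistive bond, and the step (\ref{sum}) becomes an average with weights that need not be monotone. Whether the ordering persists at all rates remains open.

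\end{document}
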